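\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.3cm,vmargin=3.3cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Complete complex hypersurfaces from the cubic lattice]{A short construction of complete complex hypersurfaces in the ball from the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

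\begin{document}

\begin{abstract}
Alarc\'on, Globevnik, and L\'opez proved that every closed complex hypersurface of $\C^{N+1}$ contains pseudoconvex Runge domains which embed into the unit ball as complete closed hypersurfaces. We give a short proof of their theorem, approximation included. The main part of the original proof is the construction of a family of flat obstacles which block all paths of finite length to the boundary. We replace this construction by one explicit formula, based on the cubic lattice coloured modulo $3$. The passage to the limit is also shortened, by working with the inverse maps on the fixed ball.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Fix an integer $N\geq 1$. We write $\B$ for the open unit ball of $\C^{N+1}$, $\D$ for the open unit disc of $\C$, and $\Aut(\C^{N+1})$ for the group of holomorphic automorphisms of $\C^{N+1}$.

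A problem posed by P.\ Yang \cite{Yang} in 1977 is to decide if a complex submanifold of a Euclidean space can be both bounded and complete. An immersion is {\em complete} when it takes each divergent path, that is, each path which eventually leaves every compact set, to a path of infinite Euclidean length.

The earliest examples were the discs of Jones \cite{Jones}, immersed in $\C^2$ and embedded in $\C^3$. Curves of any topology were found by Alarc\'on and L\'opez \cite{AL1}, and curves with the complex structure of any bordered Riemann surface by Alarc\'on and Forstneri\v c \cite{AF1}. Embedded examples of codimension one came later. They are due to Alarc\'on and L\'opez \cite{AL2} in $\C^2$ and to Globevnik \cite{Glob} in every dimension. Their topology is not controlled, and the first construction with such control was given by Alarc\'on, Globevnik, and L\'opez \cite{AGL}. The survey \cite{Survey} describes these and later developments.

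We recall two notions. A domain (a connected open set) $D$ in a Stein manifold $Z$ is {\em pseudoconvex} if it carries a strongly plurisubharmonic exhaustion function. It is {\em Runge in $Z$} if the restrictions of holomorphic functions on $Z$ are dense in the space $\Ocal(D)$ of holomorphic functions on $D$, for uniform convergence on compact sets.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{AGL}.

\begin{theorem}[{\cite[Theorem 1.1]{AGL}}]\label{th:main}
Suppose that $Z$ is a closed complex hypersurface of $\C^{N+1}$ which meets $\B$, that $K\subset Z\cap\B$ is compact and connected, and that $\epsilon>0$. Then there are a pseudoconvex domain $D\subset Z$ and a map $\psi\colon D\to\B$ such that:
\begin{enumerate}[\rm (i)]
\item $D$ contains $K$.
\item $D$ is a Runge domain in $Z$.
\item $\psi$ is a complete proper holomorphic embedding, and $|\psi(\zeta)-\zeta|<\epsilon$ on $K$.
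\end{enumerate}
In particular, some pseudoconvex Runge domain of $\C^N$ is biholomorphic to a complete closed complex hypersurface of $\B$.
\end{theorem}

\begin{corollary}[\cite{AGL}]\label{co:disc}
The disc $\D$ admits a complete proper holomorphic embedding into the unit ball of $\C^2$.
\end{corollary}

We keep the two-step plan of \cite{AGL}: one places flat obstacles in $\B$ which block every path of finite length to the boundary, and then one moves the hypersurface off them by automorphisms. The first step is real geometry, and for it we identify $\C^{N+1}$ with $\R^d$, where $d=2N+2$, with scalar product $\langle\cdot,\cdot\rangle$.

\begin{definition}\label{def:exposed}
Let $T,C\subset\R^d$ be compact. We call $T$ {\em exposed relative to $C$} if there are a nonconstant affine function $\ell\colon\R^d\to\R$ and a number $c$ such that $\ell=c$ on $T$ and $\ell<c$ on $C$.
\end{definition}

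\begin{theorem}[Lattice obstacles]\label{th:obstacles}
For each $0<r<1$ there are compact subsets $T_1,T_2,\ldots$ and $C_0\subset C_1\subset\cdots$ of $\B$ such that:
\begin{enumerate}[\rm (a)]
\item $r\cB\subset C_0$, and every compact subset of $\B$ lies in some $C_j$.
\item For all $j\geq 1$, the set $T_j$ lies in $C_j$ and is exposed relative to $C_{j-1}$.
\item Every path $\gamma\colon[0,1)\to\B$ of finite length with $\lim_{t\to1}|\gamma(t)|=1$ meets some $T_j$.
\end{enumerate}
\end{theorem}

The main simplification is in the proof of this theorem, given in Section \ref{sec:obstacles}. Earlier constructions distribute the obstacles over spheres. Globevnik \cite{Glob} lifts Delaunay tessellations of scaled and translated generic lattices of $\R^{d-1}$ to nearly flat pieces of spheres, and completes them to convex polytopes. The construction in \cite[Section 2]{AGL} starts from a net on the sphere which splits into a bounded number of sparse subsets. This net is obtained by induction on the dimension with trigonometric estimates \cite[Lemma 2.1]{AGL}, and three further steps turn it into a family of tangent balls. The later papers \cite{Fol,AF2,CK} rely on that construction.

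Here nothing is placed on a sphere. We use the cubic lattice of the ambient space, whose residue classes modulo $3$ provide the sparse subsets at once. The obstacle attached to a lattice point $a$ is a level set of $|x|^2-|x-a|^2$ in a cube centred at $a$; see \eqref{eq:T}. This function is affine in $x$, so the obstacle is flat. It is close to $|x|^2$ on the cube, so the obstacle lies in a thin shell. It increases when $a$ is replaced by a point nearer to $x$, and this separates the obstacles in one shell. Two familiar ideas are involved. One is the description of Voronoi cells by tangent planes to a paraboloid \cite{ES}. The other is to gain length of order $1/m$ in a shell of width of order $1/m^2$, as in \cite{Nad,AL1}.

The second step is the following variant of \cite[Theorem 1.6]{AGL}.

\begin{theorem}[Collapsing obstacles]\label{th:collapse}
Let $Z\subset\C^{N+1}$ be a closed complex hypersurface, let $r$, $T_j$, $C_j$ be as in Theorem \ref{th:obstacles}, and let $\epsilon>0$. Then there are a holomorphic map $F\colon\B\to\C^{N+1}$ and a sequence $F_j\in\Aut(\C^{N+1})$ such that:
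\begin{enumerate}[\rm (A)]
\item $|F(x)-x|<\epsilon$ on $r\cB$.
\item $F(T_j)\cap Z=\emptyset$ for all $j\geq1$.
\item $F_j^{-1}\circ F$ tends to the identity uniformly on compact subsets of $\B$.
\end{enumerate}
In particular, $F$ maps $\B$ biholomorphically onto a domain of $\C^{N+1}$.
\end{theorem}

We prove this in Section \ref{sec:collapse}. Each obstacle in turn is collapsed towards a segment which misses the hypersurface. The shears which do this are not new: they are the inverses of those in \cite[Lemma 3.1]{AGL}, whose proof is credited there to the referee. The difference is in the limit. In \cite{AGL,AF2} the automorphisms move the hypersurface, so one has to follow a noncompact set and invoke a convergence theorem for compositions \cite[Proposition 4.4.1]{Book} on a domain not known in advance. Our maps go in the opposite direction. They move only compact sets, and they form a Cauchy sequence on the fixed ball. That limits of automorphisms lead to Runge domains is well known; see \cite{FR}.

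Theorem \ref{th:main} and Corollary \ref{co:disc} are deduced in Section \ref{sec:main}. Beyond elementary facts, the proof of Theorem \ref{th:main} uses Runge's theorem in one variable, Brouwer's fixed point theorem, and, for (ii) only, Cartan's extension theorem: {\em a holomorphic function on a closed analytic subset of $\B$ is the restriction of a holomorphic function on $\B$} \cite[Chapter VIII]{GR}.

\section{The Lattice Obstacles Theorem}\label{sec:obstacles}

We first define the obstacles. For an integer $m\geq1$ and $v\in\Z^d$, consider the cube and the affine function
\[
Q_{m,v}=\frac1m\big(v+[-1,1]^d\big),\qquad
\ell_{m,v}(x)=|x|^2-\Big|x-\frac vm\Big|^2=\frac{2\langle x,v\rangle}{m}-\frac{|v|^2}{m^2}.
\]
Then
\begin{equation}\label{eq:ell}
\ell_{m,v}(x)\leq|x|^2\quad\text{on }\R^d,\qquad
|x|^2\leq \ell_{m,v}(x)+\frac{d}{m^2}\quad\text{on }Q_{m,v}.
\end{equation}
Number the residue classes of $\Z^d$ modulo $3$ from $0$ to $3^d-1$, and let $\kappa(v)$ be the number of the class of $v$. Put
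\[
s_m=1-2d\,3^d\sum_{k\geq m}\frac1{k^2},\qquad c_{m,v}=s_m+\frac{2d}{m^2}\,\kappa(v).
\]
The numbers $s_m$ increase to $1$, and from now on we consider only those $m$ for which $s_m>r$. The {\em obstacles} are the nonempty sets among
\begin{equation}\label{eq:T}
T_{m,v}=\{x\in Q_{m,v}\colon \ell_{m,v}(x)=c_{m,v}\}.
\end{equation}

We call $c_{m,v}$ the {\em level} of $T_{m,v}$. For fixed $m$, the levels are the left endpoints of the $3^d$ intervals of length $2d/m^2$ into which $[s_m,s_{m+1}]$ divides. Hence a level determines both $m$ and the class of $v$ modulo $3$, and
\begin{equation}\label{eq:gap}
\text{$c_{m,v}+d/m^2$ is less than $s_{m+1}$ and less than every level above $c_{m,v}$.}
\end{equation}
By \eqref{eq:ell} and \eqref{eq:gap}, the obstacles are compact subsets of $\B$. There are finitely many for each $m$, because only finitely many of the cubes $Q_{m,v}$ meet $\B$.

\begin{proof}[Proof of Theorem \ref{th:obstacles}]
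Let $\gamma$ be a path as in (c). For large $m$ let $t_m$ be the first time at which $|\gamma|^2=s_m$; these times increase with $m$. Since $\gamma$ has finite length and $\sum 1/m=\infty$, the arc $\gamma|_{[t_m,t_{m+1}]}$ has length at most $1/(2m)$ for infinitely many $m$. Take such an $m$, and round the coordinates of $m\gamma(t_m)$ to nearest integers to get $v\in\Z^d$. The arc then lies in $Q_{m,v}$, and \eqref{eq:ell} and \eqref{eq:gap} give
\[
\ell_{m,v}(\gamma(t_m))\leq s_m\leq c_{m,v}<s_{m+1}-\frac d{m^2}\leq\ell_{m,v}(\gamma(t_{m+1})).
\]
By the intermediate value theorem, $\gamma$ meets $T_{m,v}$.

Applying this to a radius, we see that obstacles exist for infinitely many $m$. We may therefore list all the obstacles as $T_1,T_2,\ldots$ so that their levels satisfy $r<c_1\leq c_2\leq\cdots$ and $c_j\to1$. We have just proved (c). The compact sets
\[
C_0=c_1\cB,\qquad C_j=c_{j+1}\cB\cup T_1\cup\cdots\cup T_j\quad(j\geq1)
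\]
increase and satisfy (a), and $T_j\subset C_j$.

To finish the proof of (b), write $T_j=T_{m,v}$ and $\ell=\ell_{m,v}$. We have $\ell=c_j$ on $T_j$, so it suffices to show that $\ell(x)<c_j$ for all $x\in C_{j-1}$; this also shows that $\ell$ is nonconstant. If $x$ lies in $c_j\cB$, then $\ell(x)\leq|x|^2\leq c_j^2<c_j$. If $x$ lies in an obstacle of lower level, then $\ell(x)\leq|x|^2<c_j$ by \eqref{eq:ell} and \eqref{eq:gap}. Otherwise $x$ lies in another obstacle of level $c_j$, which has the form $T_{m,u}$ with $u\neq v$ and $u\equiv v$ modulo $3$. In each coordinate where $u_i\neq v_i$ we have $|mx_i-u_i|\leq1$, and hence $|mx_i-v_i|\geq2$. Thus $|x-v/m|>|x-u/m|$, which says that $\ell(x)<\ell_{m,u}(x)=c_j$.
\end{proof}

\section{The Collapsing Obstacles Theorem}\label{sec:collapse}

The following form of \cite[Lemma 3.1]{AGL} deals with one obstacle. We include its proof.

\begin{lemma}\label{lem:shear}
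Let $Z\subset\C^{N+1}$ be a closed complex hypersurface and let $T$ be exposed relative to $C$. For all $G\in\Aut(\C^{N+1})$ and $\delta>0$ there is $G'\in\Aut(\C^{N+1})$ with $|G'-G|<\delta$ on $C$ and $G'(T)\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
The function $\ell-c$ of Definition \ref{def:exposed} is the real part of a complex affine function. So the source of $G$ has complex affine coordinates $(z,w)\in\C\times\C^N$ in which $\Re z=0$ on $T$ and $\Re z<0$ on $C$. Choose a compact segment $I\subset\{\Re z=0\}$ and a compact rectangle $R\subset\{\Re z<0\}$ in $\C$ such that $T\subset I\times\C^N$ and $C\subset R\times\C^N$.

Let $Y=G^{-1}(Z)$. The image of the smooth map $Y\times I\ni(y,z)\mapsto y-(z,0)$ has measure zero in $\C^{N+1}$, since $Y\times I$ has real dimension $2N+1$. Pick a vector $b$ outside this image, so small that $|G(x+b)-G(x)|<\delta/2$ on $C$. Then the compact segment $S=(I\times\{0\})+b$ misses the closed set $Y$.

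The sets $I$ and $R$ are disjoint and $\C\setminus(I\cup R)$ is connected. Runge's theorem thus gives polynomials $p_k$, $k\geq1$, with $|p_k|<1/k$ on $R$ and $|p_k+k|<1$ on $I$. As $k\to\infty$, the automorphisms
\[
\Phi_k(z,w)=\big(z,e^{p_k(z)}w\big)+b
\]
tend to $(z,w)+b$ uniformly on $C$, and to $(z,0)+b\in S$ uniformly on $T$. Hence $G'=G\circ\Phi_k$ has both properties when $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:collapse}]
Let $F_0$ be the identity and $\delta_0=\epsilon/2$. Given $F_{j-1}$ and $\delta_{j-1}$, property (b) and Lemma \ref{lem:shear} provide $F_j\in\Aut(\C^{N+1})$ with
\[
|F_j-F_{j-1}|<\delta_{j-1}/2\quad\text{on }C_{j-1},\qquad F_j(T_j)\cap Z=\emptyset.
\]
By compactness we can choose $0<\delta_j\leq\delta_{j-1}/2$ so small that
\begin{gather}
\delta_j<\dist(F_j(T_j),Z),\label{eq:d1}\\
|F_j^{-1}(y)-x|<1/j\quad\text{whenever $x\in C_j$ and $|y-F_j(x)|\leq\delta_j$.}\label{eq:d2}
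\end{gather}
Since $\sum_{k\geq j}\delta_k/2\leq\delta_j$, property (a) shows that the maps $F_j$ converge uniformly on compact subsets of $\B$ to a holomorphic map $F$, and that
\[
|F-F_j|\leq\delta_j\quad\text{on }C_j,\qquad j\geq0.
\]
For $j=0$ this gives (A). Together with \eqref{eq:d1} and $T_j\subset C_j$ it gives (B), and together with \eqref{eq:d2} it gives (C).

Finally, if $F(x)=F(x')$, then applying $F_j^{-1}$ and letting $j\to\infty$ yields $x=x'$. The differentials of $F_j^{-1}\circ F$ tend to the identity, so $dF$ is everywhere invertible. Thus $F$ is biholomorphic onto a domain.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
As $Z$ meets $\B$, we may assume that $K\neq\emptyset$. After decreasing $\epsilon$, choose $r<1$ with $K+\epsilon\cB\subset r\cB$. Take $T_j$ and $C_j$ from Theorem \ref{th:obstacles}, take $F$ and $F_j$ from Theorem \ref{th:collapse}, and put $\Omega=F(\B)$.

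Let $\zeta\in K$. By (A), the map $x\mapsto\zeta+x-F(x)$ sends the ball $\zeta+\epsilon\cB$ into itself, so it has a fixed point $x$ by Brouwer's theorem. Then $F(x)=\zeta$ and $|x-\zeta|=|x-F(x)|<\epsilon$. This shows that $K\subset\Omega$ and that $|F^{-1}(\zeta)-\zeta|<\epsilon$ on $K$.

Let $D$ be the connected component of $Z\cap\Omega$ which contains $K$, and let $\psi=F^{-1}|_D$. The set $D$ is open in $Z$ and closed in $\Omega$. Hence $\psi\colon D\to\B$ is a proper holomorphic embedding, and $1/(1-|\psi|^2)$ is a strongly plurisubharmonic exhaustion function on $D$. If $\gamma$ is a divergent path in $D$, then $|\psi\circ\gamma|$ tends to $1$ by properness, and $\psi\circ\gamma$ misses every $T_j$ by (B). By (c), it has infinite length. So $D$ is pseudoconvex, and (i) and (iii) hold.

For (ii), let $f\in\Ocal(D)$, let $L\subset D$ be compact, and let $\eta>0$. By Cartan's extension theorem, $f=g\circ\psi$ for some $g\in\Ocal(\B)$. A Taylor polynomial $P$ of $g$ at $0$ of high degree satisfies $|P\circ\psi-f|<\eta$ on $L$. By (C), applied on the compact set $\psi(L)$, the maps $F_j^{-1}$ tend to $\psi$ uniformly on $L$. Thus for large $j$ the entire function $P\circ F_j^{-1}$ is within $2\eta$ of $f$ on $L$. Restricting it to $Z$ proves (ii).

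The last assertion is the case $Z=\C^N\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:disc}]
Apply Theorem \ref{th:main} to a complex line through the origin of $\C^2$. The resulting Runge domain $D\subset\C$ is simply connected, and $D\neq\C$ since $\psi$ is bounded and nonconstant. By the Riemann mapping theorem, $D$ is biholomorphic to $\D$.
\end{proof}

\begin{remark}
The hypersurface $Z$ need not be smooth. Any closed analytic subset $Z\neq\C^{N+1}$ is locally connected and is a countable union of submanifolds of real dimension at most $2N$. Together with Cartan's extension theorem, this is all that the proof of Theorem \ref{th:main} uses about $Z$.
\end{remark}

\end{document}
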